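\documentclass[prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\<{\langle}
\def\>{\rangle}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\tr{{\rm tr}\,}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\C{{\cal C}}
\def\T{{\cal T}}
\def\J{{\cal J}}
\title{Exact limits of phase-space correlations in chaotic eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{03.65.Sq, 05.45.Mt}
\begin{abstract}
  A random-matrix assumption predicts that the correlation coefficient of
  Husimi densities along a chaotic trajectory is a squared wave-packet
  overlap. This law is proved, without statistical assumptions or disorder,
  for the Hecke eigenstates of all cat maps and their nonlinear conjugates at
  prime inverse Planck constant. The limit is also found on symmetry lines
  and, for cat maps, on periodic orbits, where the law fails. For general
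  kicked maps, closed formulas covering both exceptions are proved after a
  random perturbation of vanishing norm.
\end{abstract}
\maketitle

The fluctuations of chaotic eigenfunctions are usually described by Gaussian
random waves \cite{Ber77} or, in phase space, by random analytic functions
\cite{NV98}. Short-time dynamics modifies this picture. It produces scars
along periodic orbits \cite{KH98}, and Schanz \cite{Sch05} discovered that it
correlates the Husimi densities at any two points $\xi_0$, $\xi_t$ of a
trajectory. He obtained for the correlation coefficient
\begin{equation}\label{law}
C_H(\xi_0;\xi_t)\sim|a_t|^2,\qquad
a_t=\<\alpha_{\xi_t}|\hat U^t|\alpha_{\xi_0}\>,
\end{equation}
where $\alpha_\xi$ is a coherent state and $\hat U$ is the propagator. The
derivation assumes that certain eigenvector components are independent, and
later methods combining short-time dynamics with random matrices \cite{SK10}
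also rest on statistical hypotheses. Moreover, Eq.~(\ref{law}) fails on
time-reversal symmetry lines and on periodic orbits. The size of the excess
correlations there was left open in Ref.~\cite{Sch05}. On the rigorous side,
Kurlberg and Rudnick studied the Hecke eigenstates \cite{KR00} of quantum cat
maps \cite{HB80}. They found their value distribution in position space at
split primes, and the variance of the matrix elements of a fixed smooth
observable \cite{KR05}. These results do not cover coherent-state projectors,
which shrink with $\hbar$.

In this paper we prove Eq.~(\ref{law}) for these deterministic eigenstates,
with an error that is a power of $\hbar$. It is a special case of a formula
for the covariance of two points which need not lie on one trajectory. We also
determine the excess correlations on symmetry lines and periodic orbits. A
second result gives them for general kicked maps, at the price of a random
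perturbation whose norm tends to zero.

The first result is obtained by reducing the covariance to an exponential sum
over integer matrices that are singular modulo a prime. Related sums are known
to distinguish Diophantine from rational phases, the latter producing a
logarithm \cite{BD94,LM13}. Closest to ours is the fourth moment of mixed
character sums. Wang and Xu \cite{WX24}, following Ref.~\cite{SX23}, evaluate
it when the congruence forces an equality, and bound its order otherwise. We
need an asymptotic formula in the latter situation. We obtain it by combining
their parametrization of singular matrices with Kloosterman's circle method
\cite{IK04}.

An example shows what is to be proved. The propagator
\begin{equation}\label{prop}
\hat U=\e^{-\i V(\hat x)/\hbar}\,\e^{-\i T(\hat p)/\hbar},
\qquad 2\pi\hbar=1/N,
\end{equation}
with $T=p^2/2$ and $V=-x^2/2$ quantizes the torus map
$(x,p)\mapsto(x+p,x+2p)$. As $N\to\infty$ through the primes,
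$C_H(\xi_0;\xi_1)$ in the Hecke basis tends to $2/3$ for almost every $\xi_0$,
for instance $\xi_0=(\sqrt2,\sqrt3)$. This agrees with Eq.~(\ref{law}). The
limit is instead $2\sqrt2/3$ at almost every point of the line $x+3p=0$, and
it is $1$ at every periodic point. There are also points off the trajectory,
unrelated to it by any symmetry of the classical map, whose correlation with
$\xi_0$ tends to $2/23$.

We now fix the notation. A kicked map is a finite product of factors as in
Eq.~(\ref{prop}), where $V$ and $T$ are smooth periodic functions plus integer
multiples of $x^2/2$ and $p^2/2$. The boundary conditions in $x$ and $p$ are
periodic for even $N$ and antiperiodic for odd $N$. The classical map is
$\Phi$, and $\xi_t=\Phi^t\xi_0$, $M_t=D\Phi^t(\xi_0)$. For a Schwartz function
$\varphi$, let $|\xi_0,\varphi\>$ be the periodization of
$\hbar^{-1/4}\varphi((x-x_0)/\sqrt\hbar)\,\e^{\i p_0(x-x_0)/\hbar}$. The
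coherent state $\alpha_\xi$ has the profile
$\varphi_0(y)=\pi^{-1/4}\e^{-y^2/2}$. With $H_n(\xi)=|\<\alpha_\xi|n\>|^2$ and
the covariance taken over the $N$ eigenstates $|n\>$, we put
\begin{align}
K(\xi,\xi')&=N^2\,{\rm Cov}_n\big(H_n(\xi),H_n(\xi')\big),\nonumber\\
C_H(\xi;\xi')&=K(\xi,\xi')/\sqrt{K(\xi,\xi)K(\xi',\xi')}.
\end{align}
Points and times are fixed as $N\to\infty$. We write $e(y)=\e^{2\pi\i y}$ and
$v\wedge w=v_1w_2-v_2w_1$. The distance to the nearest integer point is
$\|\cdot\|$, and $\ll$ denotes an inequality up to a constant.

The only semiclassical input is standard wave-packet dynamics. Apart from a
constant phase, a kick multiplies the profile by
$\exp(-\i[V(x_0+\sqrt\hbar y)-V(x_0)-\sqrt\hbar yV'(x_0)]/\hbar)$. This factor
tends to $\e^{-\i V''(x_0)y^2/2}$ with all derivatives, locally uniformly and
with uniform polynomial bounds. The kinetic factor acts likewise on the
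Fourier transform. Hence
\begin{equation}\label{packet}
\hat U^t|\xi_0,\varphi\>=\e^{\i\phi}|\xi_t,\varphi_N\>,\qquad
\varphi_N\to\mu(M_t)\varphi
\end{equation}
in Schwartz space. Here $\mu$ is the metaplectic representation, and $\phi$
depends on $N$ but not on $\varphi$. Packets at distinct points become
orthogonal. A Gaussian integral gives
$\<\varphi_0|\mu(J)\varphi_0\>=\pm z(J)^{-1/2}$ with
$z(J)=[\tr J+\i(J_{12}-J_{21})]/2$. Therefore $|a_t|^2\to A(M_t)$, where
\begin{equation}\label{A}
A(J)=2\,(2+\tr J^TJ)^{-1/2}.
\end{equation}
We use this definition for $\det J=-1$ as well.

To state the first result, let $\Phi=M\in SL_2(\Z)$ with $|\tr M|>2$. Let
$\Gamma$ be the group of \emph{rational} matrices with $\det\gamma=\pm1$ and
$\gamma M\gamma^{-1}=M^{\det\gamma}$. Let $d(\gamma)$ be the index in $\Z^2$
of ${\cal L}_\gamma=\Z^2\cap\gamma^{-1}\Z^2$, and put
$\sigma(v)=(-1)^{v_1v_2+v_1+v_2}$. We say that $\gamma\in\Gamma$ links $\xi$
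to $\xi'$ if
\begin{equation}\label{link}
e\big(v\wedge(\xi-\gamma^{-1}\xi')\big)=\sigma(v)\sigma(\gamma v)
\quad\mbox{for all }v\in{\cal L}_\gamma .
\end{equation}
This forces $\gamma\xi-\xi'\in\Q^2$. For integer $\gamma$ it just means
$\gamma\xi=\xi'$ on the torus, because $\sigma(v)=1$ exactly for $v\in2\Z^2$.

A vector or matrix $\xi$ is called Diophantine if $\|q\xi\|\ge cq^{-\kappa}$
for some $c,\kappa>0$ and all integers $q\ge1$. Almost every point of any line
is Diophantine. A point is called generic if
$\|k\cdot\xi\|\ge c|k|^{-\kappa}$ for all nonzero $k\in\Z^2$. This stronger
property holds almost everywhere on the torus, and whenever $1,x,p$ are
algebraic and rationally independent.

\emph{Let $N\to\infty$ through the primes, with any Hecke eigenbasis. If $\xi$
is Diophantine and $\xi'$ is arbitrary, then
\begin{equation}\label{main}
K(\xi,\xi')\to\sum_{\gamma\ {\rm links}\ \xi\ {\rm to}\ \xi'}
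\frac{A(\gamma)}{d(\gamma)},
\end{equation}
and the sum has at most two terms. If $\xi_0$ is generic, then for some
$\delta>0$
\begin{equation}\label{generic}
C_H(\xi_0;\xi_t)=A(M_t)+O(N^{-\delta}).
\end{equation}
If $\xi_0$ is Diophantine and fixed on the torus by an integer $R\in\Gamma$
with $\det R=-1$, then
\begin{equation}\label{lines}
C_H(\xi_0;\xi_t)\to
\frac{A(M_t)+A(M_tR)}{\sqrt{[1+A(R)][1+A(M_tRM_t^{-1})]}}.
\end{equation}
If $\xi_0$ is periodic, that is rational, there is $c(\xi_0)>0$ such that for
all $s,t$
\begin{equation}\label{log}
K(\xi_s,\xi_t)=c(\xi_0)\ln N+O(1),
\end{equation}
and so $C_H(\xi_0;\xi_t)=1-O(1/\ln N)$.}

The proof begins by carrying out the sum over eigenstates. Let $N$ be a large
prime. The operators $\hat D(v)=\sigma(v)e(v\wedge\hat\xi)$ depend only on
$v\in\F_N^2$, form an orthogonal operator basis, and satisfy
$\hat D(v)\hat D(w)=e(\frac{N-1}{2N}v\wedge w)\hat D(v+w)$. The centralizer
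$\C$ of $M$ in $SL_2(\F_N)$ is the norm-one group of $\F_N[M]$. It is cyclic,
of order $N+1$ if this algebra is a field and $N-1$ if it splits. For a
generator $B$ there is a unitary $\hat B$, unique up to a phase, with
$\hat B\hat D(v)\hat B^\dagger=\hat D(Bv)$. Up to a phase, $\hat U$ is a power
of $\hat B$. A Hecke basis is an orthonormal eigenbasis of $\hat B$
\cite{KR00}.

The form $Q(v)=v\wedge Mv$ has no nontrivial rational zero. Modulo $N$ it is a
multiple of the norm of $\F_N[M]$, so each of its $N-1$ nonzero level sets is
a single free orbit of $\C$. The other orbits are the origin and, in the split
case, two punctured lines $\ell_\pm$. The number of orbits is the dimension of
the commutant of $\hat B$. The squared multiplicities of $\hat B$ thus add up
to $N$, or to $N+2$ in the split case. Its spectrum is therefore simple,
except for one double eigenvalue in the split case.

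With $P=\sqrt N$ and $G(v)=\e^{-\pi|v|^2/2}$, the coherent-state projector has
the Weyl expansion
\begin{align}
|\alpha_\xi\>\<\alpha_\xi|&=N^{-1}\sum_{v\in\Z^2}u_\xi(v)\hat D(v),\nonumber\\
u_\xi(v)&=\sigma(v)\,G(v/P)\,e(-v\wedge\xi).\label{weyl}
\end{align}
The vectors with $N\,|\,Q(v)$ form at most two lattices. The nonzero ones have
$|Q(v)|\ge N$, hence $|v|\gg P$, and so $\sum|u_\xi(v)|=O(1)$ on these
lattices. The double eigenspace is spanned by the two states with the
$\C$-invariant projectors $N^{-1}\sum_{v\in\ell_\pm\cup\{0\}}\hat D(v)$, since
their squared overlap is $1/N$. It follows that every normalized state in that
space has Husimi density $O(1/N)$.

Now average Eq.~(\ref{weyl}) over conjugation by the powers of $\hat B$, as is
done for fixed observables in Ref.~\cite{KR05}, and take the trace against
$|\alpha_{\xi'}\>\<\alpha_{\xi'}|$. The left side gives
$\sum_nH_n(\xi)H_n(\xi')+O(N^{-2})$. On the right only pairs $v,w$ in a common
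orbit survive. Those with $v\equiv w\equiv0$ give the product of the means,
and those on $\ell_\pm$ add $O(1/N)$ to $K$. Thus
\begin{equation}\label{count}
K(\xi,\xi')=\frac1{|\C|}\sum_{Q(v)\equiv Q(w)}u_\xi(v)u^*_{\xi'}(w)+O(N^{-1}),
\end{equation}
where $v,w\in\Z^2$ and the congruence is modulo $N$.

Let $X$ be the matrix with columns $v-w$ and $(M-M^{-1})(v+w)$. It runs over a
sublattice of finite index in $\Z^{2\times2}$, and $\det X=2[Q(v)-Q(w)]$. Up
to the factor $N/|\C|$, the main term of Eq.~(\ref{count}) therefore has the
form
\begin{equation}\label{S}
S=P^{-2}\sum_{N|\det X}F(X/P)\,\chi(X)\,e(\Theta\cdot X).
\end{equation}
Here $F$ is a Schwartz function, and the fixed periodic function $\chi$
accounts for the sublattice and the signs. The phase is
$\Theta\cdot X=\tr\Theta^TX=w\wedge\xi'-v\wedge\xi$. Since $\xi$ is an integer
linear image of $\Theta$, the latter is Diophantine if $\xi$ is.

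The rational planes on which the determinant vanishes are
$E_m=\{mn^T:n\in\mathbb R^2\}$ and their transposes, with $m\in\Z^2$ primitive
and taken up to sign. Let $s(E)$ be the limit of the sum (\ref{S}) restricted
to $E$. Thus $s(E_m)$ is $\int F(mn^T)\,d^2n$ times the mean of
$\chi(X)e(\Theta\cdot X)$ over the integer points of $E_m$. We claim that for
Diophantine and for rational $\Theta$, respectively,
\begin{align}
S&\to\sum_Es(E),\label{Sdio}\\
S&=\sum_{|m|\le\sqrt P}[s(E_m)+s(E_m^T)]+O(1),\label{Srat}
\end{align}
uniformly for $F$ in bounded subsets of Schwartz space. Expanding $\chi$ in
characters shifts $\Theta$ by rational matrices, which preserves both
hypotheses. So it suffices to treat $\chi=1$.

Consider first the part $S_j$ of $S$ with $\det X=jN\ne0$. Detect this
equation by $\int_0^1e(\omega[\det X-jN])\,d\omega$, and write
$\omega=a/q+\beta$ on the Farey arcs of order $\lfloor P\rfloor$. Then
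$|\beta|\le1/(qP)$. For given $q$ and $\beta$, the admissible $a$ are those
whose inverse $\bar a$ modulo $q$ lies in an interval \cite{IK04}. Poisson
summation and the identity
\[
\sum_{X\bmod q}e\Big(\frac{a\det X+Y\cdot X}q\Big)
=q^2e\Big(-\frac{\bar a\det Y}q\Big)
\]
give, with $y=P^2\beta$,
\begin{align}
S_j=\sum_{q\le P}q^{-2}\int_{|y|\le P/q}&dy\sum_{Y\in\Z^{2\times2}}
\J\big(y,P(\Theta-Y/q)\big)\nonumber\\
&\times\sum_ae\Big(-\frac{ajN+\bar a\det Y}q\Big),\label{circle}
\end{align}
where $\J(y,\eta)=\int F(X)\,e(y\det X+\eta\cdot X)\,d^4X$.

Weil's bound and completion \cite{IK04} show that, for $\bar a$ in any
interval of residues,
$\sum_ae((ka+k'\bar a)/q)\ll\gcd(k,q)^{1/2}q^{2/3}$. As $N$ is a prime larger
than $q$, the last sum in Eq.~(\ref{circle}) is $\ll|j|^{1/2}q^{2/3}$. Next,
with $\tilde y=1+|y|$,
\begin{equation}\label{J}
\J(y,\eta)\ll\tilde y^{-2}(1+|\eta|/\tilde y)^{-6}.
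\end{equation}
For $|y|\le1$ this is the decay of a Fourier transform. For $|y|>1$, Fresnel's
formula gives $|\J|=y^{-2}|\int\hat F(Z)e(-\det(Z+\eta)/y)\,d^4Z|$. Up to a
phase, this integral is the Fourier transform of the bounded Schwartz family
$\hat F(Z)e(-\det Z/y)$ at a point of length $|\eta/y|$, which proves
Eq.~(\ref{J}).

The points $\eta/\tilde y$ occurring in Eq.~(\ref{circle}) form a shifted
lattice of spacing $P/(q\tilde y)\ge1/2$. Hence
$\sum_Y|\J|\ll\tilde y^{-3/2}(1+P\|q\Theta\|/q)^{-1/2}$, which is integrable
in $y$. Replacing $F$ by $F\det^2$ multiplies $S_j$ by $j^2$, so we may gain a
factor $j^{-2}$. Altogether
\begin{equation}\label{off}
\sum_{j\ne0}|S_j|\ll\sum_{q\ge1}q^{-4/3}\,(1+P\|q\Theta\|/q)^{-1/2}.
\end{equation}
This is always bounded. For Diophantine $\Theta$ it is at most a negative
power of $P$, as one sees by splitting at $q=P^{1/(2\kappa+2)}$.

It remains to treat $\det X=0$. A nonzero singular matrix is uniquely
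$X=k\,mn^T$, with an integer $k\ne0$ and with $m,n$ primitive and taken up to
sign. It lies on $E_m$ and $E_n^T$ only. Let $S(E)$ be the sum (\ref{S})
restricted to $E$. For $1\le L\le P$,
\begin{equation}\label{split}
S_0=\sum_{|m|\le L}[S(E_m)+S(E_m^T)]-Z_<+Z_>+O(L^2/P^2).
\end{equation}
Here $Z_<$ collects the terms with $|m|,|n|\le L$, and $Z_>$ those with
$|m|,|n|>L$. The error is due to $X=0$. Poisson summation in the plane gives
\begin{equation}\label{plane}
S(E_m)-s(E_m)\ll|m|^{-2}(1+P\Delta_m/|m|)^{-1},
\end{equation}
where $\Delta_m=\|\Theta^Tm\|$ if this is nonzero and $\Delta_m=1$ otherwise.
The transposed planes are treated in the same way throughout.

For rational $\Theta$ take $L=\sqrt P$. Then $\Delta_m\gg1$, so the errors
(\ref{plane}) add up to $O(L/P)$. Also
$\sum_{k\ne0}|F(kmn^T/P)|\ll[P/(|m||n|)]^l$ for every $l\ge1$. With $l=1$ and
$l=3$ we get $Z_<\ll L^2/P=1$ and $Z_>\ll P/L^2=1$. This proves
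Eq.~(\ref{Srat}).

For Diophantine $\Theta$ fix $0<\nu<1/(6\kappa+2)$. For $r\ge1$ and integers
$1\le|k|\le r^\nu$ we have
\begin{equation}\label{sparse}
\#\{n\in\Z^2:|n|\le r,\ \|k\Theta n\|\le r^{-1/2}\}\ll r^{2-\nu},
\end{equation}
and likewise for $\Theta^T$. Indeed, suppose that a square of side $r^\nu$
contains three such points which are not collinear. Two of their differences
form an integer matrix $W$ with $\|k\Theta W\|\ll r^{-1/2}$. Multiplying by
the adjugate of $W$ gives $\|q\Theta\|\ll r^{\nu-1/2}$ for the positive
integer $q=|k\det W|\le2r^{3\nu}$. For large $r$ this contradicts the
Diophantine condition. So each of the $O(r^{2-2\nu})$ squares contains
$O(r^\nu)$ points, and Eq.~(\ref{sparse}) follows.

Now take $L=P^{1/2+\epsilon}$ with $\epsilon=\nu/50$. In $Z_>$ we have
$|X|/P>P^{2\epsilon}$, so this sum is smaller than any power of $1/P$. The
errors (\ref{plane}) with $\Delta_m>P^{-1/3}$ add up to $O(LP^{-2/3})$. By
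Eq.~(\ref{sparse}), the others contribute $O(r^{-\nu})$ in each shell
$r/2<|m|\le r$. Their total is $O(r_0^{-\nu})$, where $r_0$ is the least $|m|$
with $\Delta_m\le P^{-1/3}$. Since every $\Delta_m$ is positive,
$r_0\to\infty$.

In $Z_<$, the terms with $|k|>P^\epsilon$ contribute $O(P^{-\epsilon}\ln P)$,
because $\sum_{n\ne0}|F(kmn^T/P)|\ll P^2/|km|^2$. For each remaining $k$, cut
the ranges of $m$ and $n$ into squares of side $b=\lfloor P^{1/4}\rfloor$. On
a pair of squares $F$ is constant up to $O(|k|bL/P)=O(P^{2\epsilon-1/4})$. We
are left with sums $\Sigma=\sum c_mc'_n\,e(km^T\Theta n)$, where
$c_m,c'_n\in\{0,1\}$ express the restrictions on $m$ and $n$. The
Cauchy--Schwarz inequality in $m$ and Eq.~(\ref{sparse}) with $r=2b$ give
\[
|\Sigma|^2\ll b^5\sum_{|n|\le2b}\min(b,\|k\Theta n\|^{-1})\ll b^{8-\nu}.
\]
There are $O(L^4/b^4)$ pairs of squares. The terms with $|k|\le P^\epsilon$
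thus contribute
$\ll P^{5\epsilon}(P^{-\nu/8}+P^{2\epsilon-1/4})\ll P^{-\epsilon}$. This
proves Eq.~(\ref{Sdio}).

We can now read off the correlations. A rational plane on which $Q(v)=Q(w)$ is
the graph of a rational isometry of $Q$, because $Q$ has no nontrivial
rational zero. The identity
$Q(\gamma v)=\det\gamma\;v\wedge\gamma^{-1}M\gamma v$ shows that these
isometries form the group $\Gamma$. We write the graph as
$w=(\det\gamma)\gamma v$, $v\in{\cal L}_\gamma$. On it, the oscillating factor
in Eq.~(\ref{count}) is the quotient of the two sides of Eq.~(\ref{link}).
This is a character of ${\cal L}_\gamma$, since
$\sigma(v+v')=(-1)^{v\wedge v'}\sigma(v)\sigma(v')$. Its mean is therefore one
for a link and zero otherwise. A link contributes
\[
\frac1{d(\gamma)}\int G(v)\,G(\gamma v)\,d^2v=\frac{A(\gamma)}{d(\gamma)},
\]
which proves Eq.~(\ref{main}). If two links have the same determinant, then
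$\gamma_1^{-1}\gamma_2-1$ belongs to the field $\Q[M]$ and maps the irrational
point $\xi$ into $\Q^2$. It must vanish, so there is at most one link of each
determinant.

For generic $\xi_0$, the condition $(\gamma-M^t)\xi_0\in\Q^2$ forces
$\gamma=M^t$. The covariance thus tends to $A(M^t)$, and both variances tend
to one. Each component of $\Theta m$ or $\Theta^Tm$ now has the form
$(k\cdot\xi_0+l)/q_0$ with $k\in\Z^2$, $|k|\ll|m|$, $l\in\Z$ and a fixed
integer $q_0$. Hence $\Delta_m\gg|m|^{-\kappa}$ and $r_0\gg P^{1/(3\kappa)}$.
All errors above are then negative powers of $N$, which gives
Eq.~(\ref{generic}). If $R$ fixes $\xi_0$, the two links from $\xi_0$ to
$\xi_t$ are $M^t$ and $M^tR$, and $\xi_t$ is fixed by $M^tRM^{-t}$. This gives
Eq.~(\ref{lines}).

For periodic $\xi_0$, substitute $(M^sv,M^tw)$ for $(v,w)$ in
Eq.~(\ref{count}). Then $\chi$ and $\Theta$ are those of the pair
$(\xi_0,\xi_0)$, while $F=G(M^sv)G(M^tw)$. The oscillating factor has some
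period $q$, and its mean on $E_m$ or $E_m^T$ depends only on $m$ modulo $q$.
By the preceding discussion this mean is nonnegative, and it is positive on
the plane $w=v$. By M\"obius inversion, a sector of radius $r$ contains
${\rm const}\times{\rm area}+O(r\ln r)$ primitive vectors of a given class
modulo $q$. The constant is positive if the class contains any primitive
vector. Partial summation in Eq.~(\ref{Srat}) therefore yields
$S=c'\,\Omega\ln N+O(1)$. Here $c'>0$ is independent of $s$ and $t$, and
\[
\Omega=\int_0^\pi\!d\vartheta\int F(m_\vartheta n^T)\,d^2n
=\int F(X)\,\delta(\det X)\,d^4X,
\]
with $m_\vartheta=(\cos\vartheta,\sin\vartheta)$. The second expression shows
that both families of planes give the same $\Omega$. It is independent of $s$
and $t$, because the substitution preserves volume and $\det X$. This proves
Eq.~(\ref{log}).

Some Diophantine condition is indispensable. For each $j$, the points $\xi_0$
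with $C_H(\xi_0;\xi_t)>1-1/j$ at some prime $N>j$ form an open set, which
contains $\Q^2$ by Eq.~(\ref{log}). By Baire's theorem $\limsup C_H=1$ on a
residual set, although Eq.~(\ref{generic}) holds almost everywhere.

Linearity of the map can be relaxed. Let $\Psi$ be any kicked map, and
consider the Anosov map $\Psi M\Psi^{-1}$ with the eigenstates $\hat\Psi|n\>$.
By Eq.~(\ref{packet}), $\hat\Psi^\dagger\alpha_{\Psi\xi}$ is a packet at
$\xi$. It obeys Eq.~(\ref{weyl}) with $G(v)$ replaced by functions converging
in Schwartz space to $G(D\Psi(\xi)v)$. Since Eq.~(\ref{Sdio}) is uniform in
$F$, Eq.~(\ref{main}) holds at the points $\Psi\xi$, $\Psi\xi'$ with
$A(D\Psi(\xi')\,\gamma\,D\Psi(\xi)^{-1})$ in place of $A(\gamma)$. The limits
in Eqs.~(\ref{generic}) and (\ref{lines}) thus carry over to the image points,
where $M_t$ and $R$ become the position-dependent Jacobians of the conjugated
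maps.

We turn to the second result. Let $\Phi$ be any kicked map whose periodic
points have measure zero, and let $N$ be any integer. Divide the unit circle
into $\Lambda$ equal arcs $I$, with spectral projectors $\hat\Pi_I$ of
$\hat U$. Following the construction of random eigenbases in
Ref.~\cite{Zel92}, let $\hat O$ act on the ranges of the $\hat\Pi_I$ by
independent Haar unitaries. Then $\hat U'=\hat O\hat U\hat O^\dagger$ has the
eigenstates $\hat O|n\>$ and the same spectrum as $\hat U$, and the two
operators differ in norm by at most $2\pi/\Lambda$.

For Eq.~(\ref{prop}) with even $T$ one can also retain time reversal. The
antiunitary involution $\T\psi=\e^{-\i V/\hbar}\psi^*$ conjugates $\hat U$ to
its inverse and quantizes $\tau(x,p)=(x,-p-V'(x))$. In that case we take
$\T|n\>=|n\>$ and Haar orthogonal blocks. Let ${\cal G}$ be the group
generated by $\Phi$ and, if it is retained, $\tau$.

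\emph{Let $N\to\infty$ and then $\Lambda\to\infty$, or let $\Lambda$ grow
sufficiently slowly with $N$. For nonperiodic $\xi$, $\xi'$, the eigenstates
of $\hat U'$ satisfy, in probability,
\begin{equation}\label{general}
K(\xi,\xi')\to\sum_{g\in{\cal G}:\ g\xi=\xi'}A(Dg(\xi)).
\end{equation}
On a hyperbolic orbit of primitive period $l$, with $J_t=D\Phi^l(\xi_t)$,
\begin{align}
K(\xi_0,\xi_t)\to{}&\sum_{g\in{\cal G}:\ g\xi_0=\xi_t}A(Dg(\xi_0))\nonumber\\
&+2\,{\rm Re}\sum_{k\ge1}\big[z(J_0^k)\,z(J_t^k)^*\big]^{-1/2},\label{scar}
\end{align}
where the root is the principal one.}

To prove this, consider the spectral measures
\[
\rho_{\xi\xi'}(I)=\<\alpha_{\xi'}|\hat\Pi_I\alpha_\xi\>,\qquad
\tilde\rho_{\xi\xi'}(I)=\<\alpha_{\xi'}|\hat\Pi_I\T\alpha_\xi\>,
\]
with $\tilde\rho=0$ if $\T$ is not retained. Their $s$th Fourier coefficients
correspond to $g=\Phi^s$ and $g=\Phi^s\tau$. By Eq.~(\ref{packet}), the
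squared modulus of a coefficient tends to $A(Dg(\xi))$ if $g\xi=\xi'$, and to
zero otherwise. For nonperiodic points each measure has at most one surviving
coefficient. On a hyperbolic orbit the limits decay exponentially in $|s|$.

Every sequence of values of $N$ has a subsequence on which all coefficients
converge. There the measures converge weakly to $f_{\xi\xi'}\,d\theta/2\pi$
and $\tilde f_{\xi\xi'}\,d\theta/2\pi$, where the densities have a modulus of
continuity independent of the subsequence. The measures also converge on arcs.
Indeed, the positive measures $\rho_{\xi\xi}$ have atomless limits, and they
control the others near the endpoints by the Cauchy--Schwarz inequality. For
$s\ne0$, dominated convergence gives
$N^{-1}\tr\hat U^s=\int\<\alpha_\xi|\hat U^s|\alpha_\xi\>\,d^2\xi\to0$. Hence
the rank $N_I$ of $\hat\Pi_I$ satisfies $N_I/N\to1/\Lambda$.

Within an arc, the amplitudes at $\xi$ and $\xi'$ are distributed as linear
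combinations of at most four columns of a Haar matrix of size $N_I$. These
columns arise by Gram--Schmidt orthogonalization of independent standard
Gaussian vectors, whose Gram matrix divided by $N_I$ tends to the identity. By
the law of large numbers, the empirical moments of
$\sqrt{N_I}\<\alpha_\xi|\hat O|n\>$ tend in probability to those of Gaussian
variables with covariance $\rho(I)$ and pseudocovariance $\tilde\rho(I)$. We
apply Wick's rule, sum over the arcs and let $\Lambda\to\infty$. The result is
\[
K(\xi,\xi')\to\int\frac{d\theta}{2\pi}
\Big(|f_{\xi\xi'}|^2+|\tilde f_{\xi\xi'}|^2+f_{\xi\xi}f_{\xi'\xi'}-1\Big).
\]
By Parseval's identity the first two terms give the sum over ${\cal G}$. At a
nonperiodic point $f_{\xi\xi}=1$, and Eq.~(\ref{general}) follows.

On a periodic orbit, the last two terms give the sum over $k\ne0$ of the
limits of
$\<\alpha_{\xi_0}|\hat U^{kl}|\alpha_{\xi_0}\>
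\<\alpha_{\xi_t}|\hat U^{kl}|\alpha_{\xi_t}\>^*$.
Transport the second packet to $\xi_0$ by $\hat U^{-t}$. By
Eq.~(\ref{packet}), the two matrix elements become
$\e^{\i\phi}\<\varphi_0|\mu(Y)\mu(J_0^k)\mu(Y)^{-1}\varphi_0\>$ with $Y=1$ and
$Y=M_t$, and with the same phase $\phi$. Their product, with the second one
conjugated, is a square root of $1/[z(J_0^k)z(J_t^k)^*]$. To find the branch,
deform $Y$ from $1$ to $M_t$ in $SL_2(\mathbb R)$. The product starts
positive, and ${\rm Re}\,z(YJ_0^kY^{-1})=\frac12\tr J_0^k$ is constant and
nonzero. So the radicand never meets the negative axis. This gives
Eq.~(\ref{scar}). The limits do not depend on the subsequence, and the proof
is complete.

Equation (\ref{general}) reproduces Eq.~(\ref{law}) at points with trivial
stabilizer in ${\cal G}$. At a nonperiodic point fixed by a reversing map $g$
it reproduces Eq.~(\ref{lines}), with $R=Dg(\xi_0)$. The lines of excess
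correlation observed in Ref.~\cite{Sch05} have $T=p^2/2$ and
$\tau\xi_1=\xi_1$. With $k=V''(x_1)$ we have there
\[
M_1=\begin{pmatrix}1&1\\-k&1-k\end{pmatrix},\qquad
M_1R=\begin{pmatrix}1&1\\0&-1\end{pmatrix},
\]
and the limit of $C_H(\xi_0;\xi_1)$ is
\begin{equation}\label{excess}
\frac{2(5-2k+2k^2)^{-1/2}+2/\sqrt5}
{\sqrt{[1+2(4+k^2)^{-1/2}][1+(2-2k+k^2)^{-1/2}]}}.
\end{equation}
The first term in the numerator is the value (\ref{law}), which vanishes for
strong kicks. Expression (\ref{excess}) tends instead to
$2/\sqrt5\approx0.89$, because time reversal undoes the shear of the kick. For
$k=-1$ one finds the values $2/3$ and $2\sqrt2/3$ of the opening example. The
value $2/23$ comes from $\gamma=(7+3M)/11$ in Eq.~(\ref{main}), for which
$A=22/23$ and $d=11$.

A last remark concerns the scope of the two results. For a cat map both apply,
to operators whose distance tends to zero. They agree along generic
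trajectories and at Diophantine points of the time-reversal lines. On periodic
orbits, however, Eq.~(\ref{scar}) is finite while Eq.~(\ref{log}) diverges,
and the noninteger links of Eq.~(\ref{main}) are absent from
Eq.~(\ref{general}). Hence short-time dynamics alone cannot determine all
Husimi correlations. For an unperturbed kicked map that is not conjugate to a
cat map in the above sense, Eqs.~(\ref{general}) and (\ref{scar}) are
predictions and are not proved here.

\end{document}
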